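\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal growth of fluctuations, noise-induced resonance and
diffusion in systems with arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear Mori-Zwanzig equation at the edge of its
stationarity region. The memory function may change sign, have no
finite moments, or be non-integrable. We find, at every time, the exact
upper bound for the variance at the point where stationarity is first
lost. The bound depends on the memory through a single number $a$, the
largest negative friction over all frequencies. It equals the variance
for the memory function of a harmonic chain and grows as
$(4/3)\sigma^2a^2t^3$. The exponent $3$ also bounds the growth at every
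boundary point that can be reached along a non-radial straight line in
the plane of memory amplitudes. For radial lines the exact exponent is
$5$. On smooth oscillatory borderlines we obtain the law of
noise-induced resonance for arbitrary memory and correlated noise. For
convex memory functions, including all power laws, we give the whole
stationarity diagram and prove that the resonance persists under
long-range correlated and internal noise. On the diffusive borderline we
determine the variance up to absolute constants, which gives a necessary
and sufficient condition for diffusion to stop.
\end{abstract}

\maketitle

\section{Introduction}

Eliminating the hidden degrees of freedom of a physical system usually
leaves an equation with memory. The basic linear model of this kind is
the Mori-Zwanzig, or generalized Langevin,
equation~\cite{Mori,Zwanzig},
\begin{equation}\label{MZ}
\frac{dV}{dt}=-\nu V(t)-\int_0^t\mu(t')V(t-t')\,dt'+\xi(t).
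\end{equation}
Here $\nu$ is the local friction, $\mu(t)=\mu_0k(t)$ is the memory
function with amplitude $\mu_0$ and shape $k(t)$, and $\xi(t)$ is a
random force. We take $V(t\le0)=0$, since a deterministic prehistory
changes only the mean of $V$.

Melnyk, Usatenko, and Yampol'skii~\cite{MUY} described the boundary of
the region in the $(\nu,\mu_0)$-plane where $V(t)$ is asymptotically
stationary. They found a diffusive borderline, and an oscillatory one on
which white noise excites a resonance. Their analysis expands the
correlation function in exponentials and so needs a finite memory depth.
They calculated the variance $D(t)$ for exponential memory, where it
grows linearly on both borderlines. They left open the case of infinite
memory length, and conjectured that the resonance survives for internal
and long-range correlated noise.

Several related results are known. Stability regions for distributed
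delays were studied in Refs.~\cite{Anderson,Bernard}. Characteristic
roots on the imaginary axis can be split off from the fundamental
solution under moment or smoothness conditions on the
kernel~\cite{JSW,GLS}. Appleby and Daniels~\cite{AD} obtained exact
stochastic asymptotics when the leading roots lie strictly inside the
domain of convergence of the Laplace transform of $\mu$. Power-law
memory with thermal noise is treated in Ref.~\cite{MN}. The closest work
on long memory at a borderline is that of Appleby and Krol~\cite{AK}.
They considered the diffusive borderline for negative $\mu(t)$ whose
tail integral is log-convex and regularly varying, and showed that the
process can remain stationary there. These growth laws all start from a
prescribed structure of the roots or of the tail. We know of no result
that says how fast fluctuations can grow on a borderline when no such
structure is assumed.

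In this paper $k(t)$ is \emph{any} sum of a finite real measure on $t>0$
and a real function of bounded variation on $t\ge0$, and $\mu_0\ne0$.
This class contains the delta-functional, step-wise, and exponential
memories of Ref.~\cite{MUY}, all integrable functions, and the
non-integrable powers $t^{-\alpha}$, $0<\alpha<1$. The force is
centered, stationary, and Gaussian, with correlator
\begin{equation}
K(t)=\langle\xi(t)\xi(0)\rangle
=\int S(\omega)e^{i\omega t}\frac{d\omega}{2\pi}.
\end{equation}
We assume that $S$ is continuous at $\omega\neq0$, integrable near zero,
and bounded at infinity. White noise corresponds to $S=\sigma^2$.

Our main result concerns the value $\nu_c$ at which stationarity is
first lost as $\nu$ decreases. Let $\tilde\mu(p)$ be the Laplace
transform of $\mu$, and let $-a$ be the infimum of
$\nu_c+\re\tilde\mu(p)$ over $\re p>0$. If $a$ is finite, then for white
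noise and all $t$,
\begin{equation}\label{main}
\frac{D(t)}{\sigma^2}\le\int_0^tH^2(s)\,ds
\le t+2at^2+\frac43a^2t^3,
\end{equation}
where
\begin{equation}\label{H}
H(t)=1+at+\int_0^t(t-s)\frac{aJ_1(as)}{s}\,ds
\end{equation}
and $J_1$ is the Bessel function. The first inequality cannot be
improved for any $a$ or $t$.

The proof uses only that the characteristic function omits a ray of
values. The idea of turning stability on an interval of parameters into
a conformal map of a slit domain comes from Tannenbaum's solution of the
gain-margin problem~\cite{Tannenbaum}; see Ref.~\cite{Solyanik} for
related methods in discrete time. We combine it with a continuous-time
form of Rogosinski's inequality~\cite{Rogosinski}, based on a theorem of
Elliott and Jury~\cite{EJ}.

The paper is organized as follows. Section~II describes the borderlines.
In Section~III we study the fundamental solution on them. Section~IV
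contains the main results: the bounds on the variance, the law of
resonance, and the law of diffusion. Two appendices collect auxiliary
facts. We write $f\simeq g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ lies
between two positive \emph{absolute} constants. The letter $C$ without
arguments denotes constants that may change from line to line.

\section{Borderlines of the stationarity region}

\subsection{Arbitrary memory function}

The fundamental solution $h(t)$ obeys Eq.~\eqref{MZ} with $\xi=0$ and
$h(0)=1$. It is continuous and grows at most exponentially~\cite{GLS}.
Its Laplace transform is
\begin{equation}
\tilde h(p)=\frac1{\Delta(p)},\qquad \Delta(p)=p+\nu+\tilde\mu(p).
\end{equation}
Let $\Pi$ be the half-plane $\re p>0$. Integrating by parts in the
bounded-variation term of $k$, we find
$|\tilde\mu(p)|\le C(1+1/|p|)$ in $\Pi$. Hence $|\Delta(p)|\ge|p|/2$
when $|p|$ exceeds some $R$. Also, $\tilde\mu$ is continuous up to the
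imaginary axis except possibly at $p=0$, and $\tilde\mu(x)\to0$ as
$x\to+\infty$.

Since $V(t)=\int_0^th(s)\xi(t-s)\,ds$, white noise gives
\begin{equation}\label{U}
D(t)=\sigma^2U(t),\qquad U(t)=\int_0^th^2(s)\,ds .
\end{equation}
The stationarity region $\mathcal S$ is the set of points $(\nu,\mu_0)$
with $U(\infty)<\infty$. By the Paley-Wiener theorem this means that
$1/\Delta$ belongs to the Hardy space $\mathcal H^2$: it is analytic in
$\Pi$ and its $L^2$ norms on vertical lines are bounded. In particular,
a point lies in $\mathcal S$ if $\inf_\Pi|\Delta|>0$.

Let $\mathcal Z$ be the set of points for which $\Delta$ has no zeros in
$\Pi$. It contains $\mathcal S$ and is closed by Hurwitz's theorem, so
it contains all the borderlines. On $\mathcal Z$, Plancherel's formula
holds for every $\eps>0$,
\begin{equation}\label{I}
I(\eps)\equiv\int_0^\infty\!h^2(t)e^{-2\eps t}dt
=\frac1{2\pi}\int\frac{d\omega}{|\Delta(\eps+i\omega)|^2},
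\end{equation}
and clearly
\begin{equation}\label{UI}
U(t)\le e^2I(1/t).
\end{equation}

We define the \emph{outer borderline} $\nu_c(\mu_0)$ as the infimum of
those $\nu$ for which $(\nu',\mu_0)\in\mathcal S$ for all $\nu'>\nu$. We
also put
\begin{equation}\label{ma}
m=-\inf_{p\in\Pi}\re\tilde\mu(p),\qquad a=m-\nu_c .
\end{equation}
For $\nu>m$ we have $\re\Delta\ge\nu-m>0$, so $\nu_c\le m$. For
$\nu=-x-\tilde\mu(x)$ with $x>0$ there is a zero at $p=x$, so
$\nu_c\ge-x-\tilde\mu(x)$. Thus $0\le a<\infty$ whenever $m$ is finite.

This is so for every integrable memory, where $a\le2\int|\mu|\,dt$. It
is also so for every passive memory, $\re\tilde\mu\ge0$, integrable or
not. In that case $m=0$ and $a=|\nu_c|$.

\subsection{Convex memory functions}\label{convex}

We call $k\not\equiv0$ \emph{convex} if it is convex on $t>0$,
integrable near $t=0$, and decreases to zero. Its moments
$M_n=\int_0^\infty t^nk(t)\,dt$ may be infinite. Write
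\begin{equation}
\tilde k(i\omega)=A(\omega)-i\omega B(\omega).
\end{equation}
We need the following facts, which go back to Refs.~\cite{SW,CH} and are
proved in Appendix~\ref{appA}. The transform $\tilde k$ has non-negative
real part and is continuously differentiable up to the imaginary axis at
$p\ne0$. If $M_0=\infty$, then $|\tilde k(p)|\to\infty$ as $p\to0$.
Finally, $B'(\omega)<0$ for $\omega>0$, with $B(0_+)=M_1$ and
$B(\infty)=0$.

If $\mu_0<0$ and $M_0=\infty$, then $\Delta(0_+)=-\infty$, and $\Delta$
has a positive zero for every $\nu$. In all other cases $m$ is finite,
so there are no zeros in $\Pi$ at large $\nu$. By Rouch\'e's theorem,
their number can change only when a zero lies on the imaginary axis. A
zero at the origin requires $\nu=\nu_d\equiv-\mu_0M_0$. Since
$\im\Delta(i\omega)=\omega[1-\mu_0B(\omega)]$, a zero at $i\omega_0$,
$\omega_0>0$, requires
\begin{equation}\label{omega0}
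\mu_0B(\omega_0)=1,\qquad \nu=\nu_o\equiv-\mu_0A(\omega_0).
\end{equation}
The first equation has exactly one solution if $\mu_0M_1>1$, and none
otherwise. When it has one, $\nu_o>\nu_d$ because $A(\omega_0)<M_0$.

It remains to check that stationarity is lost at the larger critical
value and is never restored. For $\nu<\nu_d$ we have $\Delta(0)<0$, so
there is a positive zero. Now let $\mu_0M_1>1$. Then
\begin{equation}\label{Dprime}
\Delta'(i\omega_0)=-\mu_0\left[\omega_0B'(\omega_0)+iA'(\omega_0)\right]
\end{equation}
has a positive real part. For $\nu$ slightly below $\nu_o$, the
linearization of $\Delta$ at $i\omega_0$ therefore vanishes at the point
$p_1=i\omega_0+(\nu_o-\nu)/\Delta'(i\omega_0)$ of $\Pi$. Rouch\'e's
theorem in the disc $|p-p_1|<\re p_1/2$ gives a zero of $\Delta$ itself.
Zeros in $\Pi$ then persist for all $\nu_d<\nu<\nu_o$. At $\nu=\nu_d$ we
have $\Delta(x)/x\to1-\mu_0M_1<0$ as $x\to0$, which again gives a
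positive zero. Hence
\begin{equation}\label{diagram}
\nu_c=\begin{cases}-\mu_0M_0,&\mu_0M_1\le1,\\
-\mu_0A(\omega_0),&\mu_0M_1>1.\end{cases}
\end{equation}

For every convex memory we have thus shown the following.
\begin{itemize}
\item The process is stationary for $\nu>\nu_c$ and has an exponentially
growing mode for $\nu<\nu_c$.
\item The first line of Eq.~\eqref{diagram} is the diffusive borderline.
It disappears for non-integrable memory.
\item The second line is the oscillatory borderline. It carries exactly
one pair of simple zeros $\pm i\omega_0$.
\end{itemize}

\section{Motion without random force}

\subsection{Comparison with a harmonic chain}\label{chain}

Let the memory be arbitrary with $m<\infty$, and set
\begin{equation}
w(p)=p+m+\tilde\mu(p).
\end{equation}
Then $\re w>0$ in $\Pi$ and $\Delta=w+\nu-m$. All points with
$\nu\ge\nu_c$ lie in $\mathcal Z$, so $w$ takes no value in $(0,a]$.
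Consequently $w^2-a^2$ takes no value in $(-\infty,0]$, and the
principal root
\begin{equation}\label{phi}
\varphi(p)=\sqrt{w^2(p)-a^2}
\end{equation}
maps $\Pi$ analytically into itself. Since $\varphi(x)/x\to1$ as
$x\to+\infty$, the Herglotz formula (Appendix~\ref{appB}) gives
\begin{equation}\label{julia}
\re\varphi(p)\ge\re p .
\end{equation}

Inverting Eq.~\eqref{phi}, we obtain for any $\nu$ and large $\re p$,
\begin{equation}\label{sub}
\tilde h(p)=\tilde H_b(\varphi(p)),\qquad
\tilde H_b(p)=\frac1{\sqrt{p^2+a^2}+b},
\end{equation}
where $b=\nu-m$. The function $H_b(t)$ is itself a fundamental solution.
It corresponds to the local friction $b$ and the memory
\begin{equation}\label{rubin}
\mu_R(t)=\frac{aJ_1(at)}{t},\qquad\tilde\mu_R(p)=\sqrt{p^2+a^2}-p,
\end{equation}
of a particle in a harmonic chain~\cite{Rubin,Zwanzig}.

We now use the following theorem~\cite{EJ}. If $\varphi$ maps $\Pi$
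analytically into itself and
$\sup_\Pi\re p/\re\varphi(p)=\lambda<\infty$, then
$F\mapsto F\circ\varphi$ is a bounded operator on $\mathcal H^2$ with
norm $\sqrt\lambda$. In our case $\lambda=1$.

The function $H_b$ need not be square integrable, so we truncate it, as
Rogosinski did for power series. Fix $t$, and let $G$ equal $H_b$ on
$[0,t]$ and zero elsewhere. By the theorem, $\tilde G\circ\varphi$ is
the transform of a function $G_1$ with
\begin{equation}
\int_0^\infty|G_1(s)|^2ds\le\int_0^tH_b^2(s)\,ds .
\end{equation}
The difference $H_b-G$ is exponentially bounded and vanishes on $[0,t]$.
Hence $|\tilde H_b(p)-\tilde G(p)|\le Ce^{-t\re p}$ for large $\re p$.
By Eqs.~\eqref{julia} and \eqref{sub}, the same bound holds for
$\tilde h-\tilde G_1$. The Paley-Wiener theorem, applied to
$e^{tp}(\tilde h-\tilde G_1)/p$ in a shifted half-plane, shows that
$h=G_1$ almost everywhere on $[0,t]$. Therefore, \emph{for all $\nu$ and
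all $t$,}
\begin{equation}\label{compare}
\int_0^th^2(s)\,ds\le\int_0^tH_{\nu-m}^2(s)\,ds .
\end{equation}

On the outer borderline there is also a pointwise bound. Here
$\Delta=w-a$, and
\begin{equation}
\tilde h=\frac1{w-a}=\frac1{w+a}+\frac{2a}{\varphi^2}.
\end{equation}
Both $1/(w+a)$ and $1/\varphi$ have positive real part and behave as
$1/x$ at large real $x$. By Appendix~\ref{appB}, they are the transforms
of functions $g_1$ and $g_2$ with $|g_{1,2}(t)|\le1$. Thus
\begin{equation}\label{conv}
h(t)=g_1(t)+2a\int_0^tg_2(s)g_2(t-s)\,ds,
\end{equation}
and
\begin{equation}\label{point}
|h(t)|\le1+2at\qquad(\nu=\nu_c).
\end{equation}

The comparison function at $\nu=\nu_c$ has the transform
$\tilde H_{-a}=(p+a+\tilde\mu_R)/p^2$, so it is the function $H$ of
Eq.~\eqref{H}. It corresponds to $\varphi=p$ and $g_2\equiv1$, and
Eq.~\eqref{conv} gives
\begin{equation}\label{Hasym}
|H(t)-2at|\le1 .
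\end{equation}

\subsection{Solution on the oscillatory borderline}\label{osc}

Consider a point $P=(\nu,\mu_0)\in\mathcal Z$ for which $|\Delta|$ is
bounded away from zero near $p=0$. For integrable memory this says that
$P$ is off the diffusive line $\nu+\int\mu\,dt=0$. We can then choose
$0<\Omega<R$ so that
\begin{equation}\label{outside}
|\tilde h(p)|\le C/(1+|p|)
\end{equation}
in $\Pi$ outside the two rectangles $\re p<1/4$, $\Omega<|\im p|<R$. In
each of the two cases below we prove that
\begin{equation}\label{modes}
h(t)=\sum_jr_je^{i\omega_jt}+q(t),\qquad\int_0^tq^2\,ds=o(t),
\end{equation}
with distinct frequencies $\Omega\le|\omega_j|\le R$ and
$\sum_j|r_j|<\infty$. We also prove that
\begin{equation}\label{L1}
\int_{-R}^R|\tilde h(\eps+iy)|\,dy=O\!\left(\ln\frac1\eps\right),
\qquad\eps\to0 .
\end{equation}
Taking the Laplace transform of Eq.~\eqref{modes} identifies the
amplitudes,
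\begin{equation}\label{res}
r_j=\lim_{\eps\to0}\frac{\eps}{\Delta(\eps+i\omega_j)} .
\end{equation}
The same limit is zero at every other real frequency.

\subsubsection{Arbitrary memory, smooth borderline}

Suppose that $P$ lies on the circumference of an open disc contained in
$\mathcal Z$. This holds wherever the borderline is a twice continuously
differentiable curve with $\mathcal S$ on one side.

For another point $(\nu',\mu_0')$, put $c=\mu_0'/\mu_0$. Its
characteristic function is
\begin{equation}\label{pencil}
\Delta_1(p)=c\,\Delta(p)+(1-c)p+\nu'-c\nu .
\end{equation}
For $c\ne0$ this equals $c(\Delta+X+Yp)$, where $X=\nu'/c-\nu$ and
$Y=1/c-1$ are smooth coordinates near $P$. In these coordinates
$\mathcal Z$ still contains a disc touching $P$, say
\begin{equation}\label{disc}
X^2+Y^2<n_1X+n_2Y,\qquad(n_1,n_2)\ne(0,0).
\end{equation}

Take $p$ in the rectangle $0<\re p<1$, $\Omega/4<\im p<4R$. The equation
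$\Delta(p)+X+Yp=0$ has a unique real solution $(X,Y)$, and
$X^2+Y^2\le C|\Delta(p)|^2$. This solution cannot lie in the
disc~\eqref{disc}. With $L(p)=n_1p-n_2$, we obtain
\begin{equation}
\im(\Delta\overline L)=(n_1X+n_2Y)\im p\le C_0|\Delta|^2
\end{equation}
for some constant $C_0$. Dividing by $|\Delta|^2$ shows that
$Q=C_0-iL/\Delta$ has non-negative real part in the rectangle.

Apply the local Herglotz formula~\eqref{local} to $Q$ in the smaller
rectangle $0<\re p\le1/2$, $\Omega/2\le\im p\le2R$. The function $1/L$
is smooth for $\im p>0$, and $\tilde h=i(Q-C_0)/L$. So in this rectangle
\begin{equation}\label{cauchy}
\tilde h(p)=\int\frac{d\varrho(y)}{p-iy}+O(1),
\end{equation}
where $d\varrho=i\,d\rho(y)/L(iy)$ is a finite complex measure.

By Eq.~\eqref{outside} and the Stieltjes inversion formula, $\varrho$
has a bounded density outside $[\Omega,R]$. The Cauchy integral of that
part lies in $\mathcal H^2$, and we move it into the remainder. We then
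add to $\varrho$ its complex conjugate mirror image on $[-R,-\Omega]$.
Equations~\eqref{outside} and \eqref{cauchy} now show that $\tilde h$
differs from the Cauchy integral of $\varrho$ by an element of
$\mathcal H^2$.

This proves Eq.~\eqref{L1}. It also shows that
$h(t)-\int e^{iyt}d\varrho(y)$ is square integrable. By Wiener's lemma,
the Fourier transform of the non-atomic part of $\varrho$ has zero mean
square. The atoms give the sum in Eq.~\eqref{modes}.

\subsubsection{Convex memory}

On the oscillatory borderline of Sec.~\ref{convex}, no assumption on the
shape of the curve is needed. Put $r=1/\Delta'(i\omega_0)$ and
\begin{equation}
\tilde q(p)=\frac1{\Delta(p)}-\frac r{p-i\omega_0}
-\frac{\bar r}{p+i\omega_0}.
\end{equation}
Since $\Delta'$ is continuous at $\pm i\omega_0$, we have
$\tilde q=o(1/|p\mp i\omega_0|)$ near these points. Elsewhere
$\tilde q=O(1/(1+|p|))$. This gives Eq.~\eqref{L1}, and also
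$\int|\tilde q(\eps+i\omega)|^2d\omega=o(1/\eps)$.
Equations~\eqref{I} and \eqref{UI}, applied to $q$, give
Eq.~\eqref{modes} with the two frequencies $\pm\omega_0$.

\subsection{Solution on the diffusive borderline}\label{dif}

Let $k\ge0$, $0<M_0<\infty$, and $\nu=-\mu_0M_0$. We assume either that
\begin{itemize}
\item[(i)] $\mu_0<0$ and $k$ is non-increasing, or that
\item[(ii)] $0<\mu_0M_1\le1$, with no further condition on $k$.
\end{itemize}
These cases cover the whole diffusive borderline of every convex memory.
Put $k_1(t)=\int_t^\infty k\,ds$ and, in case (ii),
$k_2(t)=\int_t^\infty k_1\,ds$. Integration by parts gives
\begin{equation}\label{factor}
\frac{\Delta(p)}p=\begin{cases}1+|\mu_0|\tilde k_1(p),&\text{(i)},\\
1-\mu_0M_1+\mu_0p\tilde k_2(p),&\text{(ii)}.\end{cases}
\end{equation}

In case (i) $k_1$ is convex, so $\re\tilde k_1\ge0$. In case (ii) $k_2$
is convex, and $p\tilde k_2=M_1-\tilde k_1$ has non-negative real part
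because $|\tilde k_1|\le M_1$. Each line of Eq.~\eqref{factor} is thus a
non-negative constant plus a term with non-negative real part. Its
modulus is within a factor $\sqrt2$ of the sum of the two moduli.
Equation~\eqref{SWest} then yields
\begin{equation}\label{radial}
|\Delta(p)|\asymp\Delta(|p|),\qquad p\in\Pi .
\end{equation}
On the positive axis, $\Delta'(x)=1-\mu_0\int te^{-xt}k\,dt>0$, while
$\Delta(x)/x^2$ decreases by Eq.~\eqref{factor}. Hence
\begin{equation}\label{doubling}
\Delta(x)\le\Delta(ux)\le u^2\Delta(x),\qquad u\ge1 .
\end{equation}

Suppose, in addition, that for all $x>0$,
\begin{equation}\label{RV}
\lim_{\eps\to0}\frac{\Delta(\eps x)}{\Delta(\eps)}=x^\gamma,
\qquad\gamma>\frac12 .
\end{equation}
The rescaled solution $f_t(s)=t\Delta(1/t)h(ts)$ has the transform
$\tilde f_t(p)=\Delta(1/t)/\Delta(p/t)$. By Eqs.~\eqref{radial} and
\eqref{doubling}, these transforms are locally bounded in $\Pi$,
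uniformly in $t$. By Vitali's theorem they converge to $p^{-\gamma}$.

The convergence also holds in $L^2$ on the line $\re p=1$. Indeed, fix
$\gamma'\in(1/2,\gamma)$. Potter's bound for regularly varying
functions~\cite{BGT} and Eq.~\eqref{radial} give
$|\tilde f_t|\le C|p|^{-\gamma'}$ for $1\le|p|\le x_0t$, with some
$x_0>0$. On the rest of the line $|\tilde f_t|\le Ct\Delta(1/t)/|p|$,
which contributes $O(t\Delta^2(1/t))\to0$ to the squared norm.
Plancherel's formula now gives
\begin{equation}\label{scaling}
f_t(s)\to f(s)=\frac{s^{\gamma-1}}{\Gamma(\gamma)}
\quad\text{in }L^2(0,1).
\end{equation}

\section{Motion driven by random force}

With $\hat h_t(\omega)=\int_0^th(s)e^{-i\omega s}ds$, the correlation
function of $V$ is
\begin{equation}\label{cov}
C(t,t+\tau)=\int e^{i\omega\tau}\hat h_{t+\tau}(\omega)
\overline{\hat h_t(\omega)}\,S(\omega)\frac{d\omega}{2\pi},
\end{equation}
and $D(t)=C(t,t)$. We first bound the growth of the variance and then
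find its law on the two types of borderline.

\subsection{Maximal growth of the variance}

\subsubsection{Outer borderline}

For white noise, Eqs.~\eqref{U}, \eqref{compare}, and \eqref{Hasym}
prove Eq.~\eqref{main}. We now show that the bound is exact. For
$\eta>0$, take the damped chain
\begin{equation}
\mu(t)=e^{-\eta t}\,\frac{a_\eta J_1(a_\eta t)}t,\qquad
a_\eta^2=a^2+2a\eta .
\end{equation}
This memory is integrable and passive, so $m=0$, and
\begin{equation}
\Delta(p)=\sqrt{(p+\eta)^2+a_\eta^2}-\eta+\nu .
\end{equation}
A zero with $\re p\ge0$ must make $(p+\eta)^2$ real, so it is itself
real. On the positive axis $\Delta$ increases from $\Delta(0)=a+\nu$.
Hence $\nu_c=-a$ for every $\eta$.

As $\eta\to0$, the memory tends to $\mu_R$ uniformly on bounded
intervals. By Gronwall's inequality, $h$ at $\nu=\nu_c$ tends to $H$ in
the same sense. (For $a=0$, use $\mu=-\eta e^{-t}$ instead, for which
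$m=\nu_c=\eta$.)

We have proved that \emph{for every $a\ge0$ and every $t$, the supremum
of $D(t)$ at $\nu=\nu_c$ over all memory functions with this value of
$a$ is exactly}
\begin{equation}\label{sup}
\sup_\mu D(t)=\sigma^2\int_0^tH^2(s)\,ds .
\end{equation}
For $at\to\infty$ the right-hand side is asymptotic to
$(4/3)\sigma^2a^2t^3$. Thus, for passive memory, the position
$\nu_c=-a$ of the threshold alone limits the fluctuations on it.

If the noise correlator is locally integrable, the inequality
$2|h(s)h(s')|\le h^2(s)+h^2(s')$ gives
\begin{equation}\label{colored}
D(t)\le U(t)\int_{-t}^t|K(s)|\,ds .
\end{equation}
Every bound on $U$ therefore gives a bound for correlated noise.

\subsubsection{Other boundary points}

For a general memory, stationarity may be restored at $\nu<\nu_c$, and
$m$ may be infinite. To cover these cases, let $P=(\nu,\mu_0)$ be an end
of a straight segment contained in $\mathcal Z$. Denote the other end by
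$(\nu',\mu_0')$ and its characteristic function by $\Delta_1$. We call
the segment \emph{radial} if its line passes through the origin.

The functions $(1-\theta)\Delta+\theta\Delta_1$, $0\le\theta\le1$, have
no zeros in $\Pi$. Hence $\Delta_1/\Delta$ omits $(-\infty,0]$ and
equals $Q^2$, where $Q$ is analytic and $\re Q>0$. By
Eq.~\eqref{pencil},
\begin{equation}
\tilde h(p)=\frac{Q^2(p)-c}{(1-c)p+\nu'-c\nu}.
\end{equation}
Formula~\eqref{local} and Minkowski's inequality give
\begin{equation}
\int_{-R}^R\!|Q(\eps+i\omega)|^4d\omega
\le C+\!\int\!\frac{C\,d\omega}{(\eps^2+\omega^2)^2}=O(\eps^{-3}).
\end{equation}

For a non-radial segment $\nu'\ne c\nu$, so the denominator of
$\tilde h$ stays away from zero on the line $\re p=\eps$ as $\eps\to0$.
For a radial segment $c\ne1$, and its modulus is at least $|1-c|\eps$.
The frequencies $|\omega|>R$ contribute $O(1)$ to Eq.~\eqref{I}. Using
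Eq.~\eqref{UI}, we conclude that \emph{for any memory function and white
noise,}
\begin{equation}\label{35}
D(t)=\begin{cases}O(t^3),&\text{non-radial segment},\\
O(t^5),&\text{radial segment}.\end{cases}
\end{equation}
When $\Delta$ is analytic across the imaginary axis, such restrictions
can be read from the splitting of multiple roots under
perturbation~\cite{SM}. Equation~\eqref{35} needs no analyticity on the
axis, nor even isolated roots.

Both exponents are attained. For the first, see Eq.~\eqref{junction}
below. For the second, take $k(t)=(3-t)e^{-t}$. On the radial segment
$\nu=-2\mu_0$, $0<\mu_0\le1$,
\begin{equation}
\Delta(p)=\frac{p\,[p^2+(1-\mu_0)(2p+1)]}{(p+1)^2}.
\end{equation}
For $\mu_0<1$ the only zero with $\re p\ge0$ is the simple zero $p=0$,
and a small increase of $\nu$ moves it to the left. So the segment lies
on the boundary of $\mathcal S$. At its end $\mu_0=1$ we have
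$h=1+2t+t^2/2$ and $D\simeq\sigma^2t^5/20$.

\subsection{Noise-induced resonance}

Consider either case of Sec.~\ref{osc}. Write $S=S_1+S_2$, where $S_1$
is bounded and continuous, and $S_2$ is integrable and vanishes for
$|\omega|>\Omega/2$. The low-frequency singularity of a long-range
correlated noise is contained in $S_2$.

Parseval's formula with $\eps=1/t$ gives
\begin{equation}
\hat h_t(\omega)=\int\tilde h(\eps+iy)\,
\frac{e^{1+i(y-\omega)t}-1}{\eps+i(y-\omega)}\,\frac{dy}{2\pi}.
\end{equation}
Let $|\omega|\le\Omega/2$. By Eq.~\eqref{outside}, the ranges
$|y|<\Omega$ and $|y|>R$ contribute $O(\ln t)$ and $O(1)$. By
Eq.~\eqref{L1}, the remaining range contributes $O(\ln t)$. So $S_2$
adds only $O(\ln^2t)$ to Eq.~\eqref{cov}.

The part with $S_1$ is a bounded form on $L^2$. Replacing $h$ by a
finite part of the sum~\eqref{modes} changes it by at most
$o(t)+Ct\sum'|r_j|$, where the prime marks the omitted terms. For a
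finite sum, replacing $\hat h_{t+\tau}$ by $\hat h_t$ costs
$O(\sqrt t)$. Each term of $\hat h_t$ is bounded by
$|r_j|\min(t,2/|\omega-\omega_j|)$, so products of different terms
contribute $O(\ln t)$. Each diagonal term contains a Fej\'er kernel and
gives $t|r_j|^2S(\omega_j)e^{i\omega_j\tau}+o(t)$.

Letting the number of retained terms grow, we obtain \emph{the law of
noise-induced resonance for arbitrary memory and correlated noise,}
\begin{equation}\label{law}
\lim_{t\to\infty}\frac{C(t,t+\tau)}t
=\sum_j|r_j|^2S(\omega_j)\cos\omega_j\tau ,
\end{equation}
with $r_j$ given by Eq.~\eqref{res}. In particular, \emph{the variance
never grows faster than linearly on a smooth oscillatory borderline.}

In full generality we do not claim that the sum is non-empty. It is
non-empty at a boundary point whenever $\int(1+t)|\mu|\,dt<\infty$. In
that case $\Delta$ must vanish somewhere on the imaginary axis, since
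otherwise a neighborhood of the point would lie in $\mathcal S$. As
$\Delta'$ is bounded, the limit~\eqref{res} at this zero is not zero.

For convex memory no moment condition is needed. On the whole
oscillatory borderline,
\begin{equation}\label{lawconvex}
\lim_{t\to\infty}\frac{C(t,t+\tau)}t
=\frac{2S(\omega_0)\cos\omega_0\tau}{|\Delta'(i\omega_0)|^2},
\end{equation}
with $\Delta'(i\omega_0)\neq0$ given by Eq.~\eqref{Dprime}. The noise
enters only through $S(\omega_0)$.

For internal noise, $K(t)=\Theta\mu(|t|)$, where $\Theta$ is the
temperature and the local term acts as a noiseless pump. Then
$S=2\Theta\mu_0A$, which satisfies our assumptions by
Appendix~\ref{appA}, and
\begin{equation}\label{internal}
S(\omega_0)=2\Theta|\nu_c| .
\end{equation}
This is positive whenever $\nu_c\neq0$, which by Eq.~\eqref{AB} includes
every strictly convex memory. Equations~\eqref{lawconvex} and
\eqref{internal} thus establish the persistence of the resonance
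conjectured in Ref.~\cite{MUY}.

\subsubsection{Exponential memory function}

For $\mu=(\mu_0/T^2)e^{-t/T}$ we have $\omega_0^2T^2=\mu_0-1$ and
$|\Delta'(i\omega_0)|^2=4\omega_0^2T^2/\mu_0$. White noise gives
$D\simeq\sigma^2\mu_0t/(2\omega_0^2T^2)$, the leading term of the exact
solution in Ref.~\cite{MUY}.

\subsubsection{Non-integrable power-law memory}

Let $k=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$, the case
excluded in Ref.~\cite{MUY}. Then $\tilde k=p^{\alpha-1}$, and
Eq.~\eqref{omega0} gives
\begin{equation}
\omega_0^{2-\alpha}=\mu_0\cos\frac{\pi\alpha}2,\qquad
\nu_c=-\omega_0\tan\frac{\pi\alpha}2 .
\end{equation}
This threshold is known for two-term fractional equations~\cite{CK}.
Using $\Delta'=1+(\alpha-1)\tilde\mu/p$ and
$\tilde\mu(i\omega_0)=-\nu_c-i\omega_0$, we find
\begin{equation}
\lim_{t\to\infty}\frac{D(t)}t=
\frac{2S(\omega_0)}{(2-\alpha)^2+(1-\alpha)^2\tan^2(\pi\alpha/2)} .
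\end{equation}
For white noise this rate does not depend on $\mu_0$.

\subsection{Diffusion with memory}

\subsubsection{Variance at all times}

Consider white noise and case (i) or (ii) of Sec.~\ref{dif}, without the
scaling assumption~\eqref{RV}. Put
$J(\eps)=\int_\eps^\infty dx/\Delta^2(x)$. Equations~\eqref{I},
\eqref{radial}, and \eqref{doubling} give
\begin{equation}
I(\eps)\asymp\frac\eps{\Delta^2(\eps)}+J(\eps)\asymp J(\eps).
\end{equation}
By Eq.~\eqref{UI}, $U(t)\le CJ(1/t)$ with an absolute constant.

The converse follows by a standard Tauberian argument~\cite{BGT}.
Equation~\eqref{doubling} implies $J(\eps/u)\le u^3J(\eps)$ for $u\ge1$.
Hence, for any $\Lambda\ge1$,
\begin{align}
I(1/t)&=2\int_0^\infty e^{-2u}U(ut)\,du\nonumber\\
&\le U(\Lambda t)+CJ(1/t)\int_\Lambda^\infty u^3e^{-2u}du .
\end{align}
Choose an absolute $\Lambda$ for which the last term is at most
$I(1/t)/2$. Then $J(1/(\Lambda t))\le\Lambda^3J(1/t)\le CU(\Lambda t)$.
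Thus, \emph{uniformly in the time, the memory function, and the point of
the borderline,}
\begin{equation}\label{twosided}
D(t)\asymp\sigma^2\int_{1/t}^\infty
\frac{dx}{[x+\nu+\tilde\mu(x)]^2}.
\end{equation}

In particular, \emph{the process remains stationary on the diffusive
borderline if and only if $\int_0^1dx/\Delta^2(x)<\infty$.} Appleby and
Krol~\cite{AK} decided this question when $k_1$ is log-convex and
regularly varying. A log-convex $k_1$ is convex, so case (i) contains
their class, and neither of the two conditions is needed here.

\subsubsection{Exact long-time laws}

Now assume Eq.~\eqref{RV}, and let $S\simeq S_0|\omega|^{-\beta}$ as
$\omega\to0$, with $S_0>0$ and $0\le\beta<1$. Let $\hat f_t$ be the
Fourier transform of $f_t$ restricted to $[0,1]$. Equation~\eqref{cov}
becomes
\begin{equation}
D(t)=\frac{t^{\beta-1}}{\Delta^2(1/t)}
\int|\hat f_t(y)|^2\,t^{-\beta}S(y/t)\,\frac{dy}{2\pi}.
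\end{equation}
By Eq.~\eqref{scaling}, $\hat f_t\to\hat f$ both uniformly and in $L^2$.
The weight $t^{-\beta}S(y/t)$ tends to $S_0|y|^{-\beta}$ and is bounded
by $C(1+|y|^{-\beta})$. We may therefore pass to the limit in the
integral. The limit is $S_0\int_0^1f^2ds$ for $\beta=0$, and
\[
\frac{S_0}{2\Gamma(\beta)\cos(\pi\beta/2)}
\int_0^1\!\!\int_0^1\frac{f(s)f(s')}{|s-s'|^{1-\beta}}\,ds\,ds'
\]
for $\beta>0$. In both cases we obtain
\begin{equation}\label{exact}
D(t)\simeq\frac{S_0\,t^{\beta-1}\,\Delta^{-2}(1/t)}
{(2\gamma+\beta-1)\Gamma(\gamma)\Gamma(\gamma+\beta)\cos(\pi\beta/2)} .
\end{equation}
Long-range correlations of the noise raise the diffusion exponent by
$\beta$, whereas they leave the exponent of the resonance unchanged.

We finish with the consequences for white noise. If $M_1<\infty$ and
$\mu_0M_1<1$, then $\gamma=1$, and the diffusion is normal,
$D\simeq\sigma^2t/(1-\mu_0M_1)^2$.

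At the junction $\mu_0M_1=1$ of the two borderlines,
$\Delta\simeq\mu_0M_2x^2/2$ if $M_2<\infty$, and
\begin{equation}\label{junction}
D(t)\simeq\frac{4\sigma^2t^3}{3\mu_0^2M_2^2}.
\end{equation}
For convex memory the junction lies on the outer borderline. The cubic
growth allowed by Eqs.~\eqref{main} and \eqref{35} is therefore
realized.

Finally, let $\mu(t)\simeq\kappa t^{-\alpha}$ as $t\to\infty$. Take
either $1<\alpha<2$ in case (i), or $2<\alpha<3$ at the junction. In
both situations $\Delta(x)\simeq\kappa\Gamma(1-\alpha)x^{\alpha-1}$ as
$x\to0$. By Eq.~\eqref{twosided}, the variance is bounded for
$\alpha<3/2$ and is of order $\ln t$ for $\alpha=3/2$. For larger
$\alpha$, Eq.~\eqref{exact} gives
\begin{equation}\label{power}
D(t)\simeq\frac{\sigma^2(\alpha-1)^2\sin^2\pi\alpha}
{\pi^2\kappa^2(2\alpha-3)}\,t^{2\alpha-3}.
\end{equation}
For $\alpha<2$ this agrees with the asymptotics of $h(t)$ in
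Ref.~\cite{AK}. Together with the linear and cubic laws,
Eq.~\eqref{power} shows that every exponent in $(0,3]$ occurs on the
outer borderline of some convex memory.

\section{Conclusion}

We have found how fast the fluctuations of a linear system with memory
can grow at the point where it ceases to be stationary. The exact bound,
Eq.~\eqref{sup}, holds at every time and is set by the harmonic chain.
For white noise, the power laws of growth possible on the outer
borderline are exactly those with exponents in $(0,3]$. On the rest of
the boundary the variance is $O(t^3)$ at points reached along a
non-radial segment. The bound for radial segments is $O(t^5)$, and it is
attained.

We have also extended the diffusion and the resonance of Ref.~\cite{MUY}
to infinite memory length and correlated noise. The resonance obeys
Eq.~\eqref{law} on every smooth oscillatory borderline. For convex
memory it has a single frequency and an explicit rate, however slowly
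the memory decays. The diffusion is sensitive to the tails of both the
memory and the noise correlator, and is described by
Eqs.~\eqref{twosided} and \eqref{exact}.

Our bounds do not cover boundary points that are not the end of any
segment in $\mathcal Z$. It would be interesting to know whether the
variance can grow faster than $t^5$ at such points.

\appendix

\section{Transforms of convex functions}\label{appA}

A convex $k$ in the sense of Sec.~\ref{convex} is a mixture of
triangles, $k(t)=\int\max(s-t,0)\,d\lambda(s)$. Here $d\lambda=dk'\ge0$
and $\int s^2(1+s)^{-1}d\lambda<\infty$. Hence
\begin{equation}\label{mix}
\tilde k(p)=\int s^2E(ps)\,d\lambda(s),
\end{equation}
where
\[
E(z)=\int_0^1(1-u)e^{-zu}du=\frac{z-1+e^{-z}}{z^2}.
\]

On the imaginary axis $\re E(iy)=(1-\cos y)/y^2\ge0$, so $\re E\ge0$ in
$\Pi$ by the minimum principle. For $\re z\ge0$ and $\im z>0$ we have
$\im E<0$, because $-\im E$ is the sine transform of a function that
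decreases strictly to zero on $[0,1]$. Thus $E$ has no zeros in the
closed half-plane and maps the first quadrant into the fourth. Since
$E(0)=1/2$ and $zE(z)\to1$ at infinity, $|E(z)|\asymp1/(1+|z|)$.

For fixed $p$, the integrand in Eq.~\eqref{mix} stays in one quadrant.
Therefore $\re\tilde k\ge0$, and
\begin{equation}\label{SWest}
|\tilde k(p)|\asymp\int\frac{s^2\,d\lambda(s)}{1+|p|s}
\asymp\tilde k(|p|).
\end{equation}
This is the half-plane form of an estimate of Shea and
Wainger~\cite{SW}. It shows that $|\tilde k(p)|\to\infty$ as $p\to0$ if
$M_0=\infty$.

The derivative $(p^2\tilde k)'=\int s(1-e^{-ps})\,d\lambda$ is
continuous for $\re p\ge0$ by dominated convergence. On the axis,
\begin{equation}\label{AB}
A=\!\int\!\frac{1-\cos\omega s}{\omega^2}\,d\lambda,\quad
B=\!\int\!\frac{\omega s-\sin\omega s}{\omega^3}\,d\lambda .
\end{equation}
The function $A$ is integrable near zero, because the integral of
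$(1-\cos\omega s)/\omega^2$ over $0<\omega<1$ is at most
$C\min(s,s^2)$. Further,
\begin{equation}
B'=-\frac1{\omega^4}\int[\omega s(2+\cos\omega s)-3\sin\omega s]\,
d\lambda .
\end{equation}
The integrand is positive, since $x-3\sin x/(2+\cos x)$ vanishes at
$x=0$ and has the derivative $(1-\cos x)^2/(2+\cos x)^2$. So $B'<0$, as
found by Carr and Hannsgen~\cite{CH}. Monotone convergence gives
$B(0_+)=\int s^3d\lambda/6=M_1$ and $B(\infty)=0$.

\section{Functions with positive real part}\label{appB}

A function $Q$ analytic in $\Pi$ with $\re Q\ge0$ has the Herglotz
representation~\cite{AG},
\begin{equation}\label{herglotz}
Q(p)=c_1p+ic_2+\int\left[\frac1{p-iy}-\frac{iy}{1+y^2}\right]d\rho(y).
\end{equation}
Here $c_1=\lim_{x\to+\infty}Q(x)/x\ge0$, $c_2$ is real, $\rho\ge0$, and
$\int d\rho/(1+y^2)<\infty$. In particular $\re Q\ge c_1\re p$, which
gives Eq.~\eqref{julia}.

If $xQ(x)\to1$, the representation reduces to $Q=\int d\rho(y)/(p-iy)$
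with a probability measure $\rho$~\cite{AG}. Then $Q$ is the Laplace
transform of $\int e^{iyt}d\rho(y)$, whose modulus does not exceed one.

We also need a local version. Let $Q$ be analytic with $\re Q\ge0$ only
in a rectangle $0<\re p<1$, $y_1<\im p<y_2$. Then, for $0<\re p\le1/2$
and $\im p$ in a fixed compact subinterval of $(y_1,y_2)$,
\begin{equation}\label{local}
Q(p)=\int\frac{d\rho(y)}{p-iy}+O(1),
\end{equation}
where $\rho\ge0$ is finite and has compact support in $(y_1,y_2)$.

To see this, map the rectangle conformally onto $\Pi$ by a function
$\chi$ that sends the middle of its right side to infinity. By
reflection, $\chi$ continues analytically across the left side, with
$\chi'(iy)>0$. Apply Eq.~\eqref{herglotz} to $Q\circ\chi^{-1}$, and take
a slightly larger compact subinterval. Everything except the Cauchy
integral over its image is bounded for the $p$ considered. In that
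integral,
\[
\frac1{\chi(p)-\chi(iy)}=\frac1{\chi'(iy)(p-iy)}+O(1)
\]
uniformly, which proves Eq.~\eqref{local}.

\end{document}
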